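\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{example}{Example}

\newcommand{\sR}{\mathscr{R}}
\newcommand{\sS}{\mathtt{S}}
\newcommand{\ax}{\mathtt{ax}}
\newcommand{\abs}{\mathtt{abs}}
\newcommand{\app}{\mathtt{app}}
\newcommand{\Ax}{\mathtt{Ax}}
\newcommand{\Arg}{\mathtt{Arg}}

\title{Removing permutations without reduction, or a three-valued proof of the representation theorem for sequence types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Rigid presentations of non-idempotent intersection types replace multisets by indexed families, so that each resource can be followed through a derivation. In Vial's system $\sS$, indices must match exactly and no permutation is available. Vial proved that nothing is lost by this restriction: with coinductive types and no validity condition, every multiset derivation, together with any sequence of reduction choices, is represented in $\sS$. His proof rules out certain chains of constraints by reducing the term until these chains take a special form. We give a short proof whose main step uses no reduction. The occurrences of types in a derivation form a graph. A three-valued invariant, checked once for each typing rule, shows that this graph has no cycle, and indices can then be copied along its paths. The proof is self-contained and applies to arbitrary infinite terms.
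\end{abstract}

\section{Multisets, Sequences and Cycles}

\subsection{Counting Resources with Types}

Following Linear Logic~\cite{Girard}, a type system can record each use that a function makes of its argument. We are concerned with two ways of storing this record.
\begin{itemize}
\item \textbf{Multiset types}, which come from the work of Gardner~\cite{Gardner} and de Carvalho~\cite{Carvalho}, have the form $[\sigma_1,\dots,\sigma_n]\to\tau$. Equal members of a multiset cannot be told apart. When a redex is contracted, there may thus be several ways to distribute the typings of the argument among the occurrences of the variable. The coinductive version of this system is called $\sR$.
\item \textbf{Rigid types} give an index to each member. Tsukada, Asada and Ong~\cite{TAO} use lists together with explicit isomorphisms. Vial's system $\sS$~\cite{VialKlop} uses families indexed by integers, called tracks, and has no isomorphisms at all. Its subject reduction is deterministic.
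\end{itemize}

\subsection{Lifting Multisets to Sequences}

Erasing tracks collapses an $\sS$-derivation onto an $\sR$-derivation. Vial's Representation Theorem~\cite{Vial,VialThesis} states that this map is onto. More precisely, a rigid derivation with a chosen isomorphism at each application can always be relabelled so that these isomorphisms become identities. The isomorphisms can store a whole sequence of reduction choices, so $\sS$ also represents the dynamics of $\sR$. Since coinductive types do not guarantee normalization, one cannot prove this by treating normal forms and expanding.

The proof in~\cite{Vial}, which is the only one we know, groups the edges of types into \emph{threads} and studies chains of threads that must receive the same track. It has to show that no chain joins two sibling edges. Chains of a special form are excluded by an analysis of polarity and applicative depth. Other chains are brought to this form by contracting towers of redexes. This requires residuals of derivations, of isomorphisms and of threads, with a series of preservation lemmas; for these, \cite{Vial} refers to the thesis~\cite{VialThesis}.

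\subsection{Contributions and Method}

We reprove the theorem, with its static and dynamic consequences, in two steps. Join two occurrences of a type constructor whenever a typing rule identifies them.
\begin{enumerate}
\item If the resulting graph has no cycle, then tracks can be chosen at one vertex of each component and copied to the others (Sec.~\ref{s:transport}).
\item The graph has no cycle. The vertices of a cycle would form a finite set, and we use this set to give each judgment a value in $\{0,1,2\}$. Inspection of the three rules forces every value to be $0$, which means that the set is empty (Sec.~\ref{s:cycles}).
\end{enumerate}
These two steps are the entire proof of the main theorem (Theorem~\ref{t:main}). They use no reduction, no residuals and no classification of chains. They also allow isomorphisms at every rule, which makes the passage from $\sR$ to rigid derivations immediate. Reduction appears only in Sec.~\ref{s:paths}, for the consequence about reduction paths.

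The ingredients have a history. Our graph is a version, on nodes, of Vial's threads and consumption relation, and Sec.~\ref{s:paths} follows his idea of storing later choices in the initial derivation. The paths of the graph are those of the Geometry of Interaction. Accattoli, Dal Lago and Vanoni~\cite{ADV} prove an acyclicity property of this kind for finite derivations of closed terms, by means of subject reduction. Our invariant adapts Girard's argument that two experiments of a proof net have coherent results~\cite{Girard}; Retor\'e~\cite{Retore} showed that this property characterizes acyclic proof structures. The three-element algebra is Soboci\'nski's~\cite{Sob}, and it also serves as a payoff in game semantics~\cite{Mellies,COP}. What we add is the observation that this algebra can be evaluated on a finite set of marks inside infinite types, and that this settles the representation problem. No result from these works is assumed.

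\section{Multiset and Rigid Derivations}

Terms are built from variables, abstraction and application, and may be infinite trees. We put no condition on their infinite branches, so both the usual $\lambda$-calculus and the calculus $\Lambda^{001}$ of~\cite{KKSV} are covered. Derivations are possibly infinite trees of rules, drawn with the final judgment at the bottom. There is no validity condition. We use the same name for a rule of a derivation and for its conclusion.

\subsection{Multiset Types}

The types of $\sR$ are given by the coinductive grammar $\sigma,\tau::=o\mid[\sigma_i]_{i\in I}\to\tau$, where $o$ is a type variable and $I$ is countable. A context assigns a multiset of types to each variable, and contexts are added pointwise. The notation $\Gamma;x:M$ presupposes that $\Gamma(x)$ is empty. The rules are:
\[
\frac{}{x:[\tau]\vdash x:\tau}\,\ax
\qquad
\frac{\Gamma;x:M\vdash t:\tau}{\Gamma\vdash\lambda x.t:M\to\tau}\,\abs
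\qquad
\frac{\Gamma\vdash t:[\sigma_i]_{i\in I}\to\tau\quad(\Delta_i\vdash u:\sigma_i)_{i\in I}}
{\Gamma+\sum_i\Delta_i\vdash t\,u:\tau}\,\app
\]
An application has one \textbf{function premise} and an unordered family of \textbf{argument premises}. Equality of infinite types is made precise next.

\subsection{Tracks and Isomorphisms}

\textbf{Rigid types} and \textbf{sequence types} are defined coinductively by
\[
S,T::=o\mid F\to T,\qquad F::=(k\cdot S_k)_{k\in K}\quad(K\subseteq\mathbb N\setminus\{0,1\}).
\]
The indices $k$ are \textbf{tracks}. We view a rigid type as a tree whose nodes are labelled by type variables or by $\to$. The root of $F\to T$ has a \textbf{target child}, the root of $T$, and one \textbf{source child} on each track of $F$.

An \textbf{isomorphism} of rigid types is an isomorphism of rooted labelled trees that sends target children to target children. It may change tracks. An isomorphism of families $(S_i)_{i\in I}\cong(S'_j)_{j\in J}$ consists of a bijection $\rho:I\to J$ and isomorphisms $S_i\cong S'_{\rho(i)}$.

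As in~\cite{Vial}, an $\sR$-type is formally an isomorphism class of rigid types. A multiset is an isomorphism class of countable families, and the sum of multisets is induced by disjoint union.

\subsection{Linked and Trivial Derivations}

A rigid context $C$ assigns a sequence type $C(x)$ to each variable. The members of $C(x)$ are the \textbf{entries} of $x$. We regard $C$ as the family of all its entries, and an isomorphism of contexts must send entries of $x$ to entries of $x$. Below, $+$ and $\sum$ denote the disjoint union of such families, regardless of tracks.

\begin{definition}
A \textbf{linked derivation} is a tree of the following rules, in which every rule comes with a choice of the isomorphisms listed beside it.
\[
\begin{array}{cl}
\dfrac{}{x:(k\cdot S)\vdash x:T}\,\ax & S\cong T\\[3ex]
\dfrac{C;x:F\vdash t:T}{C'\vdash\lambda x.t:F'\to T'}\,\abs
 & C\cong C',\quad F\cong F',\quad T\cong T'\\[3ex]
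\dfrac{C\vdash t:F\to T\quad(D_k\vdash u:S_k)_{k\in K}}{C'\vdash t\,u:T'}\,\app
 & C+\sum_kD_k\cong C',\quad T\cong T',\quad F\cong(S_k)_{k\in K}
\end{array}
\]
Here $K\subseteq\mathbb N\setminus\{0,1\}$, and $k$ is the track of the $k$-th argument premise. The isomorphism $F\cong(S_k)_{k\in K}$ is the \textbf{interface} of the application.
\end{definition}

Call one of these isomorphisms an \textbf{identity} if it preserves all tracks. For the contexts of an application, this means that no two entries of the same variable in the premises have the same track, and that $C'$ is the union of $C$ and the $D_k$.

A linked derivation is \textbf{trivial} if all its isomorphisms are identities. The trivial derivations are exactly the \textbf{$\sS$-derivations}. The \textbf{operable derivations} of~\cite{Vial} are the linked derivations in which all isomorphisms, except possibly the interfaces, are identities.

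An \textbf{isomorphism of linked derivations} of a given term consists of:
\begin{itemize}
\item an isomorphism of the trees of rules that sends function premises to function premises;
\item for each pair of corresponding judgments, an isomorphism of their contexts and an isomorphism of their right-hand types.
\end{itemize}
These data must commute with the isomorphisms chosen in the rules. For operable derivations, this gives an isomorphism in the sense of~\cite{Vial}: the maps on types follow the typing rules and commute with the interfaces.

\subsection{The Lifting Question}

The \textbf{collapse} of a linked derivation is obtained by replacing types and sequence types by their isomorphism classes and forgetting the tracks of argument premises. It is an $\sR$-derivation, and isomorphic derivations have the same collapse. Our first goal is the following result of Vial.

\begin{theorem}[Representation]\label{t:static}
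The collapse map from $\sS$-derivations to $\sR$-derivations is surjective.
\end{theorem}

If isomorphisms are allowed, there is no difficulty.

\begin{proposition}\label{p:lift}
Every $\sR$-derivation is the collapse of a linked derivation.
\end{proposition}

\begin{proof}
Choose a rigid representative of each judgment, independently of the others, and give distinct tracks to the argument premises of each application. Each equality of types or multisets required by a rule of $\sR$ asserts that an isomorphism exists between the representatives. Choose one.
\end{proof}

\section{Reduction Paths and Interfaces}\label{s:paths}

This section reduces the representation of reduction paths to the problem of making a linked derivation trivial. The proofs of Theorems~\ref{t:static} and~\ref{t:main} do not depend on it.

\subsection{Reduction Choices}

A derivation is \textbf{quantitative} if, in each judgment, the types assigned to a variable $x$ are exactly those of the axioms above it that type free occurrences of $x$ in its subject, counted with multiplicity. In an $\sS$-derivation, tracks are taken into account too. Every derivation of a finite term is quantitative, by induction on the term. For infinite terms, this is the setting in which subject reduction is performed by replacing axioms, and we assume it throughout this section.

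For an abstraction $a$, let $a0$ be its premise and $\Ax(a)$ the set of axioms typing the occurrences that it binds. For an application $a$, let $a1$ be its function premise and $\Arg(a)$ its set of argument premises.

Let $\Pi$ be an $\sR$-derivation of $t$, and let $t\to t'$ contract a redex $(\lambda x.r)s$, with bound variables renamed to avoid capture. The applications of $\Pi$ that type this redex are said to be \textbf{fired}. None of them lies above another. A \textbf{reduction choice} gives, for each fired $a$, a type-preserving bijection
\[
m_a:\Ax(a1)\longrightarrow\Arg(a).
\]
It determines a derivation $\Pi'$ of $t'$. Replace each $\alpha\in\Ax(a1)$ by the subderivation ending at $m_a(\alpha)$, remove the rules $a$ and $a1$, update the subjects, and recompute the contexts from the axioms. The rules of $\Pi'$ are the surviving rules of $\Pi$, and we keep their names. A surviving rule keeps its type, and a surviving abstraction binds the same axioms as before. A \textbf{reduction path} is a sequence of such steps, with their choices, of length at most $\omega$.

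In an $\sS$-derivation the choice is forced: the axiom on track $k$ is replaced by the argument premise on track $k$. The result is again an $\sS$-derivation, because the entries brought by the argument premises already coexist with those of the function premise in the conclusion of $a$. An $\sS$-derivation $Q$ \textbf{realizes} a path from $\Pi$ if it collapses onto $\Pi$ and, with the rules of $Q$ identified with those of $\Pi$, its successive forced choices are those of the path.

\subsection{Storing a Path in the Interfaces}

\begin{lemma}\label{l:path}
For every reduction path from a quantitative $\sR$-derivation $\Pi$, there is a linked derivation $P$ collapsing onto $\Pi$ such that every trivial derivation isomorphic to $P$ realizes the path.
\end{lemma}

\begin{proof}
Since contexts are determined by axioms, we can leave them out. A \textbf{wiring} of $\Pi$ consists of a rigid representative $T(a)$ of the type of each rule $a$, together with:
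\begin{itemize}
\item for each abstraction $a$, with $T(a)=F\to T$, isomorphisms $T(a0)\cong T$ and $(T(\alpha))_{\alpha\in\Ax(a)}\cong F$;
\item for each application $a$, with $T(a1)=F\to T$, an isomorphism $T\cong T(a)$ and an interface $\phi_a:F\cong(T(c))_{c\in\Arg(a)}$.
\end{itemize}
Wirings exist because $\Pi$ is quantitative. Two wirings of $\Pi$ are isomorphic if there are isomorphisms between their types $T(a)$ that commute with these data.

\medskip\noindent\textbf{Reducing a wiring.}
For a fired application $a$, the composite
\[
(T(\alpha))_{\alpha\in\Ax(a1)}\cong F\cong(T(c))_{c\in\Arg(a)}
\]
gives a bijection $m_a$, hence a reduction choice, and isomorphisms $T(\alpha)\cong T(m_a(\alpha))$. We also have a composite $T(a)\cong T\cong T(a10)$. Thus, whenever a premise $d$ of a surviving rule is replaced by $d'$, we have an isomorphism $T(d)\cong T(d')$. (If $d=a$ and $a10\in\Ax(a1)$, compose the two kinds.) Keep the types of the surviving rules, and compose the isomorphisms of these rules with the ones just found, split into source and target in the case of a function premise. This gives a wiring of $\Pi'$. The construction has three properties.
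\begin{enumerate}
\item[(a)] Any choice $m_a$ is induced by a suitable $\phi_a$. Indeed, $m_a$ preserves $\sR$-types, so it extends to an isomorphism of families, and we can solve for $\phi_a$ in the composite above.
\item[(b)] If the application $e$ is not fired, then $\phi_e$ is used only to compute the new interface at $e$, which is $\phi_e$ composed on each side with an isomorphism.
\item[(c)] Isomorphic wirings induce the same choice and have isomorphic reducts, since we have only composed isomorphisms and their inverses.
\end{enumerate}

\noindent\textbf{Choosing the interfaces.}
Fix all the data of a wiring of $\Pi$ except its interfaces. Suppose that we have also fixed the interfaces of the applications fired in the first $n$ steps, so that these steps make the prescribed choices. By~(b), the $n$-th reduct of the wiring is then determined except for its interfaces. Moreover, its interface at an application $e$ is the still unchosen $\phi_e$ composed on each side with a determined isomorphism, so it can be given any value. By~(a), we can therefore choose $\phi_e$, for each $e$ fired at step $n+1$, so that this step makes the prescribed choice.

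An application is fired at most once, so no interface is chosen twice. Choose arbitrarily the interfaces of the applications that are never fired. The resulting wiring $W$ follows the whole path.

\medskip\noindent\textbf{Restoring the contexts.}
Number the rules of $\Pi$ injectively by integers $\geq2$, and use the number of an argument premise as its track. In the context of each rule, give $x$ one entry $T(\alpha)$ for each axiom $\alpha$ that contributes to it, on the track that numbers $\alpha$. Use identities for the axioms and for the isomorphisms between contexts, and take the other isomorphisms from $W$. This defines a linked derivation $P$ that collapses onto $\Pi$.

Let $Q$ be trivial and isomorphic to $P$. Its entries can be traced up to axioms as in $P$, so $Q$ is quantitative. It defines a wiring $W_Q$ isomorphic to $W$, in which the axiom on track $k$ is matched with the source child on track $k$ of its binder, and all the isomorphisms of types are identities. Hence $W_Q$ induces the forced choice, and its reduct is the wiring of the reduct of $Q$. By~(c) and induction on the number of steps, $Q$ realizes the path.
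\end{proof}

\section{Proof of the Representation Theorem}

We now prove the main theorem. Vial's statement is the case of operable derivations.

\begin{theorem}\label{t:main}
Every linked derivation is isomorphic to a trivial derivation.
\end{theorem}

Together with Proposition~\ref{p:lift}, this gives Theorem~\ref{t:static}. Together with Lemma~\ref{l:path}, it shows that \emph{every reduction path of length at most $\omega$ is realized by an $\sS$-derivation}. For the rest of the section, we fix a linked derivation $P$, which need not be quantitative.

\subsection{The Link Graph}

An \textbf{occurrence} is a node of a type written in a given judgment of $P$, either in the context or on the right. Each isomorphism chosen in a rule \textbf{links} every node of its domain to its image. The \textbf{link graph} is the undirected graph whose vertices are the occurrences and whose edges are the links.

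The \textbf{principal arrow} of an $\abs$-rule is the root of the type $F'\to T'$ in its conclusion. That of an $\app$-rule is the root of the type $F\to T$ in its function premise. Two facts can be read off the rules.
\begin{enumerate}
\item[(L1)] A rule links each occurrence in its premises and conclusion exactly once, except for its principal arrow, which it does not link.
\item[(L2)] If a rule links $p$ to $q$, then it links the subtree at $p$ to the subtree at $q$ by an isomorphism of types.
\end{enumerate}
A judgment is the conclusion of one rule and a premise of at most one. By~(L1), every occurrence therefore has at most two links. Principal arrows and occurrences in the final judgment have at most one.

\subsection{Transporting Tracks}\label{s:transport}

\begin{proposition}\label{p:transport}
If the link graph has no cycle, then $P$ is isomorphic to a trivial derivation.
\end{proposition}

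\begin{proof}
We give new tracks to source children, entries and argument premises, and we keep the links. The result is a linked derivation isomorphic to $P$, provided the new tracks are distinct among the source children of one arrow, among the entries of one variable in one context, and among the argument premises of one rule. We choose them so that all the isomorphisms of the rules become identities.

\medskip\noindent\textbf{Types.}
Links preserve labels, so a connected component that contains an arrow consists of arrows. Choose a base vertex $p_0$ in each such component. By~(L2), a link between two arrows induces a bijection between their source children. For each $p$ in the component, compose these bijections along the unique path from $p$ to $p_0$, and give each source child of $p$ the old track of its image. Distinct source children of $p$ receive distinct tracks.

If $p$ and $q$ are linked, then the path from one of them to $p_0$ consists of this link followed by the path from the other. So corresponding source children of $p$ and $q$ receive the same track. Every isomorphism between two types in a rule is now an identity. It remains to treat the bijections between the indices of families.

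\medskip\noindent\textbf{Contexts.}
Keep the tracks of the entries of the final judgment, and proceed upwards. A rule matches each entry of a premise either with an entry of the same variable in the conclusion or, if the rule binds this variable, with a source child of the principal arrow. Give the entry the new track of its match. The matching is injective, so the entries of a given variable in the premises receive distinct tracks.

\medskip\noindent\textbf{Arguments.}
The interface of an application matches its argument premises bijectively with the source children of its principal arrow. Give each premise the new track of its match. All the isomorphisms now preserve all tracks.
\end{proof}

\begin{example}
Let $S=(2\cdot o,3\cdot o')\to o$ and $S'=(7\cdot o,8\cdot o')\to o$. Consider the following operable derivation, whose argument premise is on track $5$:
\[
\dfrac{\dfrac{x:(4\cdot S)\vdash x:S}{\vdash\lambda x.x:(4\cdot S)\to S}\qquad y:(2\cdot S')\vdash y:S'}
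{y:(2\cdot S')\vdash(\lambda x.x)\,y:S}
\]
The roots of the eight copies of $S$ and $S'$ form one path of the link graph. If we take its base vertex in a copy of $S$, the construction turns each $S'$ into $S$ and moves the argument premise to track $4$.
\end{example}

\subsection{Excluding Cycles}\label{s:cycles}

\begin{proposition}\label{p:acyclic}
The link graph has no cycle.
\end{proposition}

Suppose that there is a cycle, and call its vertices \textbf{marked}. A marked occurrence has two links in the cycle, and hence no other link. Consequently:
\begin{itemize}
\item there are finitely many marks, and at least one;
\item an occurrence linked to a marked occurrence is marked;
\item no principal arrow is marked, and the final judgment contains no mark.
\end{itemize}

We use the values $0<1<2$, with the involution $\overline0=0$, $\overline1=2$, $\overline2=1$. The maximum of an empty family is $0$. The \textbf{value} of a type $U$ rooted at an occurrence is
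\[
v(U)=
\begin{cases}
0&\text{if $U$ contains no mark,}\\
1&\text{if the root of $U$ is marked,}\\
\max\bigl(w(F),v(T)\bigr)&\text{otherwise, where $U=F\to T$.}
\end{cases}
\]
Here, for a sequence type or a context $F$ with members $S_i$, we put
\[
w(F)=\max_i\overline{v(S_i)}.
\]
Although $U$ may be infinite, it contains finitely many marks, so this is a definition by induction on the greatest depth of a mark in $U$. The value of a judgment $C\vdash t:T$ is $\max(w(C),v(T))$. We need three properties of values.
\begin{enumerate}
\item[(V1)] A type or a judgment has value $0$ if and only if it contains no mark. This follows by the same induction.
\item[(V2)] If the root of $F\to T$ is unmarked, then $v(F\to T)=\max(w(F),v(T))$. This applies to every principal arrow.
\item[(V3)] The isomorphisms chosen in the rules preserve $v$ and $w$. Indeed, they and their inverses preserve marks, and values do not depend on tracks.
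\end{enumerate}

\begin{lemma}\label{l:rule}
Consider a rule of $P$ with no premise of value $1$. If its conclusion has value at most $1$, then its conclusion and all its premises have value $0$.
\end{lemma}

\begin{proof}
We use (V2) and (V3) to compute the values.

\medskip\noindent\textbf{Axiom.}
The conclusion has value $\max(\overline n,n)$, where $n=v(S)=v(T)$. This is $0$ or $2$, so it is $0$.

\medskip\noindent\textbf{Abstraction.}
The premise and the conclusion both have value $\max(w(C),w(F),v(T))$. This is at most $1$ and different from $1$, so it is $0$.

\medskip\noindent\textbf{Application.}
Put $c=\max(w(C),v(T))$, $d_k=w(D_k)$ and $s_k=v(S_k)$. The values are:
\[
\begin{array}{ll}
\text{function premise:}&\max(c,\ \max_k\overline{s_k}),\\[2pt]
\text{$k$-th argument premise:}&\max(d_k,\ s_k),\\[2pt]
\text{conclusion:}&\max(c,\ \max_kd_k).
\end{array}
\]
By hypothesis, $c\leq1$ and $d_k\leq1$ for all $k$. No $s_k$ equals $1$, since the $k$-th argument premise would then have value $1$. Hence $\overline{s_k}\leq1$ for all $k$. The function premise thus has value at most $1$, and so has value $0$. This gives $c=0$ and $s_k=0$ for all $k$. The $k$-th argument premise now has value $d_k\leq1$, so $d_k=0$. All the values in the display are therefore $0$.
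\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:acyclic}]
By~(V1), only finitely many judgments have a nonzero value. If some judgment had value $1$, one at maximal distance from the final judgment would contradict Lemma~\ref{l:rule}. So no judgment has value $1$, and the lemma shows that the premises of a judgment of value $0$ have value $0$. The final judgment has value $0$, since it contains no mark. By induction on the distance from it, every judgment has value $0$. By~(V1) there is no mark at all, a contradiction.
\end{proof}

Propositions~\ref{p:transport} and~\ref{p:acyclic} prove Theorem~\ref{t:main}.

\section{Conclusion}

The Representation Theorem follows from the fact that the link graph of a derivation is a forest. Infinite paths, which arise for unsolvable terms, do no harm, because tracks can be copied along them. Only a cycle could impose conflicting requirements, and a cycle is finite. For this reason an inductive invariant suffices, although the types, the derivation and the term may all be infinite.

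In the language of coherence spaces, the marks play the role of the places where two experiments differ, and the values $0$, $1$ and $2$ stand for equality, strict incoherence and strict coherence. Lemma~\ref{l:rule} then says that two experiments that differ somewhere must differ in the conclusion. The check is local to each rule, so the same method may be useful for other linear type systems in which normalization is not available.

\begin{thebibliography}{99}

\bibitem{ADV}
B.~Accattoli, U.~Dal Lago and G.~Vanoni.
The (in)efficiency of interaction.
\emph{Proc. ACM Program. Lang.} 5 (POPL), 2021. arXiv:2010.12988.

\bibitem{Carvalho}
D.~de Carvalho.
\emph{S\'emantiques de la logique lin\'eaire et temps de calcul}.
PhD thesis, Universit\'e Aix-Marseille II, 2007.

\bibitem{COP}
P.~Clairambault, F.~Olimpieri and H.~Paquet.
From thin concurrent games to generalized species of structures.
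In \emph{LICS}, 2023. Extended version: arXiv:2302.01082.

\bibitem{Gardner}
P.~Gardner.
Discovering needed reductions using type theory.
In \emph{TACS}, 1994.

\bibitem{Girard}
J.-Y.~Girard.
Linear logic.
\emph{Theoret. Comput. Sci.} 50:1--102, 1987.

\bibitem{KKSV}
R.~Kennaway, J.~W.~Klop, M.~R.~Sleep and F.-J.~de Vries.
Infinitary lambda calculus.
\emph{Theoret. Comput. Sci.} 175(1):93--125, 1997.

\bibitem{Mellies}
P.-A.~Melli\`es.
Asynchronous games 4: a fully complete model of propositional linear logic.
In \emph{LICS}, 2005.

\bibitem{Retore}
C.~Retor\'e.
A semantic characterisation of the correctness of a proof net.
\emph{Math. Structures Comput. Sci.} 7(5):445--452, 1997.

\bibitem{Sob}
B.~Soboci\'nski.
Axiomatization of a partial system of three-value calculus of propositions.
\emph{The Journal of Computing Systems} 1(1):23--55, 1952.

\bibitem{TAO}
T.~Tsukada, K.~Asada and C.-H.~L.~Ong.
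Generalised species of rigid resource terms.
In \emph{LICS}, 2017.

\bibitem{Vial}
P.~Vial.
Representing permutations without permutations, or the expressive power of sequence types.
arXiv:1610.06399.

\bibitem{VialKlop}
P.~Vial.
Infinitary intersection types as sequences: a new answer to Klop's problem.
In \emph{LICS}, 2017. See also arXiv:1610.06409.

\bibitem{VialThesis}
P.~Vial.
\emph{Non-idempotent typing operators, beyond the $\lambda$-calculus}.
PhD thesis, Universit\'e Paris Diderot, 2017.

\end{thebibliography}

\end{document}
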